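\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Str}{\operatorname{Str}}
\newcommand{\str}{\operatorname{str}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Real}{\operatorname{Re}}\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tA}{\tau^{\mathrm{an}}}\newcommand{\tR}{\tau^{\mathrm R}}
\newcommand{\rel}{\mathrm{rel}}\newcommand{\reg}{\mathrm{reg}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

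\begin{document}
\title[Complex torsion on manifolds with cusps]{Complex analytic torsion versus Reidemeister torsion on hyperbolic manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a complex-valued analytic torsion for hyperbolic manifolds with cusps, twisted by representations of the fundamental group which need not be unitary, need not come from the isometry group, and may have expanding cusp monodromy. Under a Fredholm condition we prove that it equals the complex Reidemeister torsion up to an explicit contribution of the cusps. The proof combines a gluing formula with the theorem of Su and Zhang for closed manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\mathbb H^3$ be a hyperbolic 3-manifold of finite volume with $\kappa(X)>0$ cusps, where $\Gamma\subset\SL_2(\C)$ is torsion free. For $m\in\frac12\mathbb N_0$ let $\rho(m)$ be the $2m$-th symmetric power of the standard representation. For unipotent cusp subgroups and integers $m\ge2$, Pfaff \cite[Theorem 1.1]{Pf1} proved that
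\begin{equation}\label{pfaff}
\frac{T_X(\rho(m))}{T_X(\rho(2))}=\Bigl(\frac{c_m}{c_2}\Bigr)^{\kappa(X)}
\left|\frac{\tau_X(\rho(m);\{\theta_i\})}{\tau_X(\rho(2);\{\theta_i\})}\right|.
\end{equation}
Here $T_X$ is the regularized analytic torsion of \cite{MP}, the $c_m$ are explicit, and $\tau_X$ is the Reidemeister torsion in the homology bases which Menal-Ferrer and Porti \cite{MFP} attach to a non-trivial cycle $\theta_i$ on each cusp. But Reidemeister torsion is a complex number, and it makes sense for all representations of $\Gamma$. Our purpose is to extend \eqref{pfaff} in both respects.

We first recall what is known. On closed manifolds the analytic torsion equals the absolute value of the Reidemeister torsion \cite{Ch,Mu1,Mu2}. Burghelea and Haller \cite{BH} and Cappell and Miller \cite{CM} introduced complex analytic torsions by means of non-selfadjoint Laplacians. Su and Zhang \cite{SZ} identified the torsion of \cite{BH} with its combinatorial counterpart, and Su \cite{Su} treated compact manifolds with boundary. For manifolds with cusps, Pfaff \cite{Pf2} and M\"uller and Rochon \cite{MR} removed the normalization in \eqref{pfaff}. The explicit formula of \cite{MR} holds in all odd dimensions, for the strongly acyclic representations of the isometry group. Albin, Rochon and Sher \cite{ARS} and Vertman \cite{Ve} treated bundles satisfying a Witt condition. All these results for cusps concern selfadjoint operators and absolute values.

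Now let $\chi$ be any finite-dimensional complex representation of $\Gamma$, and put
\[
E=E_\chi\otimes E_{\rho(m)},\qquad E'=E_\chi^\vee\otimes\overline{E}_{\rho(m)}.
\]
Let $\Delta_p$ be the operator on $E$-valued $p$-forms which lifts to $\Delta_p(\rho(m))\otimes\mathrm{Id}$ on $\mathbb H^3$, as in \cite{Mu3}. It is in general not selfadjoint. We shall define the complex number
\[
T_X(\chi,m)=\prod_{p}\det(\Delta_p)^{(-1)^{p+1}p},
\]
so that $T_X(1,m)=T_X(\rho(m))^2$. If the $L^2$-cohomology vanishes but some $\Delta_p$ is not invertible, the definition includes a finite-dimensional factor, as in \cite{BH}, and we only specify $T_X(\chi,m)^2$.

Up to conjugation, a cusp subgroup consists of matrices $\gamma=\pm\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ with $a$ in a lattice $\Lambda\subset\C$. We call the joint eigenvalues of the $(\pm1)^{2m}\chi(\gamma)$ the \emph{peripheral characters}. They need not be unitary. We assume the following at each cusp.
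\begin{itemize}
\item[$(*)$] No peripheral character has the form $e^{\zeta a}$ or $e^{\zeta\bar a}$ with $\zeta\in\C\setminus\{0\}$. If the trivial character occurs, then $m>0$ and it occurs without Jordan blocks.
\end{itemize}
Thus only two one-parameter subgroups of $\operatorname{Hom}(\Lambda,\C^*)$ are subject to any restriction. Let $\nu$ be the multiplicity of the trivial character, summed over the cusps. If the $L^2$-cohomology vanishes, restriction to the cusps identifies $H^*(X;E)$ and $H^*(X;E')$ with mutually dual spaces of constant forms, see section \ref{secproof}. We compute the Reidemeister torsions $\tau(E)$, $\tau(E')$ in dual bases.

\begin{thrm}\label{T1}
Assume $(*)$ and that the $L^2$-cohomology of $E$ and $E'$ vanishes. For $\nu=0$ this just means that $E$ and $E'$ are acyclic. Put $\mu_j=\sqrt{(m+1)^2+m^2-j^2}$ and
\[
\mathfrak c(m)=\frac1{2m+2}\prod_{j=-m}^{m-1}\Bigl(\frac{\mu_j-j-1}{\mu_j+j+1}\Bigr)^{1/2}.
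\]
Then, as complex numbers,
\[
T_X(\chi,m)=\pm\,\mathfrak c(m)^{2\nu}\,\tau(E)\,\tau(E').
\]
\end{thrm}

The case $\chi=1$ is the formula of M\"uller and Rochon for $\rho(m)$. Indeed $\mathfrak c(m)$ is their constant $b(m)$, and they note that $b(m)/b(2)=c_m/c_2$, in agreement with \eqref{pfaff}. For $m=0$, condition $(*)$ is exactly what is needed for the Laplacian to be Fredholm (Remark \ref{sharp}).

Theorem \ref{T1} is a special case of the next result, which needs neither acyclicity nor dimension three. In section \ref{sechyp} we define admissible bilinear forms $b$ on a flat bundle $F$. To these we attach a finite-dimensional complex $K^+$ with a bilinear form $b_K$, and an explicit number $c(F,b)$, see \eqref{const}. Both depend only on the cusps. The analytic and the Reidemeister torsion are then bilinear forms $\tA$ and $\tR$ on determinant lines.

\begin{thrm}\label{T2}
Let $X$ be a complete Riemannian manifold of odd dimension at least three whose ends are hyperbolic torus cusps, and let $(F,b)$ be admissible. Then there is an exact sequence
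\[
\cdots\to H^q_{(2)}(X;F)\to H^q(X;F)\to H^q(K^+)\to H^{q+1}_{(2)}(X;F)\to\cdots,
\]
and on $\det H^*_{(2)}(X;F)\cong\det H^*(X;F)\otimes(\det K^+)^{-1}$ one has
\[
\tA(X)=c(F,b)\;\tR(\overline X)\otimes b_K^{-1}.
\]
\end{thrm}

For every flat bundle $E$, the bundle $E\oplus E^\vee$ has an admissible form, at least after an arbitrarily small change of the cusp shapes (Proposition \ref{every}). We do not treat the case in which the Laplacian fails to be Fredholm, for instance $\chi=1$, $m=0$.

As a first application we obtain a version of \eqref{pfaff} without absolute values and without a defect. Let $X$ be as in Theorem \ref{T1}, and let $\alpha\in H^1(X;\Z)$ be non-zero on every cusp. Such classes exist by Poincar\'e duality.

\begin{cor}\label{C1}
For integers $m\ge1$ and real $s$ put $\chi_{m,s}=\rho(m)|_\Gamma\otimes e^{is\alpha}$. Then
\[
\lim_{s\to0}\frac{T_X(\chi_{m,s},0)^2}{T_X(\chi_{2,s},0)^2}
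=\left(\frac{\tau_X(\rho(m);\{\theta_i\})}{\tau_X(\rho(2);\{\theta_i\})}\right)^4 .
\]
\end{cor}

\begin{cor}\label{C2}
Let $X$ be a hyperbolic knot complement, $\alpha$ a generator of $H^1(X;\Z)$, and $\mathcal T$ the hyperbolic torsion polynomial of \cite{DFJ}. For all $t$ outside a discrete subset of $\C^*$ one has $T_X(\rho(\frac12)|_\Gamma\otimes t^\alpha,0)=\pm\mathcal T(t)^{-2}$.
\end{cor}

Let us describe the proof. We use neither heat kernels nor Ruelle zeta functions. For expanding cusp monodromy such zeta functions diverge already on surfaces \cite{FP}. We work with the resolvent instead. We cut $X$ at height $Y$ and prove a gluing formula by Vishik's deformation of the transmission condition \cite{Vi}, in the form given to it by Lesch \cite{Le}. This deformation was first applied to cusps in \cite{Pf2} and \cite{Ve}. The compact part is closed up with a twisted interval bundle, over which $F$ always extends, and \cite{SZ} applies. As $Y\to\infty$, the non-constant Fourier modes of the cusp contribute a factor tending to one, and the constant modes give an explicitly solvable problem on a half-line.

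Section \ref{sechyp} introduces the bundles and operators, and section \ref{secdet} the regularized determinant. The gluing formula is proved in section \ref{secglue}. The cusp is evaluated in section \ref{seccusp}, and section \ref{secproof} contains the proofs of the results above.

\section{Flat bundles on manifolds with cusps}\label{sechyp}

For a finite-dimensional cochain complex $C$ we identify $\det C=\bigotimes_q(\det C^q)^{(-1)^q}$ with $\det H^*(C)$. Non-degenerate symmetric bilinear forms on the $C^q$ induce a form $b_C$ on this line. Since we only compare bilinear forms, the signs of such identifications play no role. A superscript $t$ denotes the transpose. If $C_0$ is a sum of generalized eigenspaces of $\Delta=dd^t+d^td$ containing the generalized kernel, then \cite[section 3]{BH}
\begin{equation}\label{finite}
b_C=b_{C_0}\prod_q\det(\Delta|C^q/C_0^q)^{(-1)^qq}.
\end{equation}

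Let $F$ be a flat complex vector bundle over a compact manifold $M$, with a parallel non-degenerate form on $\det F$. The cochains of a triangulation define forms $\tR(M)$ on $\det H^*(M;F)$ and $\tR(M,\partial M)$ on $\det H^*(M,\partial M;F)$. They do not depend on the triangulation and are multiplicative in the exact sequence of a pair \cite{Mi}. All our manifolds have Euler characteristic zero, so the choice of the parallel form is immaterial. The Reidemeister torsion in a basis $h$ of the cohomology is given by $\tR(h,h)=\tau(F;h)^{-2}$. This is the convention of \cite{Pf1}. We use the following special case of \cite[Theorem 3.1]{SZ}. Orientability is not required, see \cite[section 2.2]{SZ}.

\begin{thrm}[Su--Zhang]\label{SZ}
Let $M$ be a closed Riemannian manifold and $b$ a non-degenerate symmetric bilinear form on $F$ such that $\det b$ is parallel. Then the Burghelea--Haller torsion $\tA(M)$, recalled in section \ref{secdet}, equals $\tR(M)$.
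\end{thrm}

From now on $X$ is a connected complete Riemannian manifold of odd dimension $n+1\ge3$. Outside a compact set it consists of finitely many cusps $[u_0,\infty)\times T$, $T=\R^n/\Lambda$, with metric $du^2+e^{-2u}|dx|^2$. Adding a torus to each cusp gives $\overline X$. We write all formulas for one cusp; in general one takes direct sums and products. Fourier modes on $T$ are written $e^{i\lambda\cdot x}$, and $p$ denotes the degree on $\bigwedge\C^n$.

\begin{defn}\label{adm}
A non-degenerate symmetric bilinear form $b$ on a flat bundle $F$ over $X$ is \emph{admissible} if the following holds.
\begin{itemize}
\item[(A1)] The form $\tr(b^{-1}\nabla b)$ is exact.
\item[(A2)] On the cusp, $F$ is trivial with fibre $V$, and
\[
\nabla=d+\sum_j(A_j+N_j)dx_j,\qquad b=b_0(e^{uW}\cdot,e^{uW}\cdot)
\]
with constant $b_0,A_j,N_j,W$. The matrix $W=W^t$ is diagonalizable with real eigenvalues. The $A_j$ commute with $W$ and with all $A_k^t$. Finally $N_j=\sum_{\ell\ge1}N_{j,\ell}$, a finite sum over real $\ell$, with $[W,N_{j,\ell}]=-\ell N_{j,\ell}$.
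\item[(A3)] These matrices preserve an orthogonal splitting $V=V_0\oplus V_1$. The $A_j$ vanish on $V_0$, and for every mode $\lambda$ the matrix
\[
Q(\lambda)=\sum_j(i\lambda_j+A_j)(-i\lambda_j+A_j^t)
\]
is invertible on $V_1$.
\item[(A4)] Put $H=W+p-\frac n2$, $\delta_\ell=\sum_jdx_j\wedge N_{j,\ell}$ and $L=\delta_1\delta_1^t+\delta_1^t\delta_1$. On $K=\bigwedge\C^n\otimes V_0$ the operator $H^2+L$ has no eigenvalue in $(-\infty,0]$.
\end{itemize}
\end{defn}

By (A1), $\det b$ is $e^f$ times a parallel form, and by (A2) the function $f$ is constant on the cross-sections of the cusp. So $\tR(\overline X)$ is defined.

We regard $K$ as a complex of constant forms on $T$, with differential $\delta=\sum_\ell\delta_\ell$ and form $b_K=\int_Tb_0\,dx$. Since $[H,\delta_\ell]=(1-\ell)\delta_\ell$, the sum $K^-$ of the negative eigenspaces of $H$ is a subcomplex. We put $K^+=K/K^-$ and identify it, as a vector space, with the sum of the non-negative eigenspaces. Let $\str$ be the supertrace on $K$, let $S=\sqrt{H^2+L}$, and put $\sgn(0)=1$. We define
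\begin{equation}\label{const}
\log c(F,b)=\str\bigl(p\,\sgn(H)\log(S+|H|)\bigr)+\tfrac12\str_{H\neq0}\bigl(\sgn(H)\log|H|\bigr)-\str_{H<0}(\log2).
\end{equation}

For a complex-valued function $\phi(u)$, equal to $u$ near $u_0$, let $B$ be the bilinear form on $F$-valued forms which is given by the metric and $b$ outside the cusp, and by
\[
\int b_0(e^{\phi H}\omega,e^{\phi H}\omega')\,du\,dx
\]
on it. For real $\phi$ this is the pairing defined by $du^2+e^{-2\phi}|dx|^2$ and $b_0(e^{\phi W}\cdot,e^{\phi W}\cdot)$. Let $d^\sharp$ be the $B$-transpose of $d$, and put $D=d+d^\sharp$, $\Delta=D^2$. We replace $\omega$ by $e^{\phi H}\omega$, and define $L^2$ by a constant Hermitian product in this frame. Let $e$ and $\iota$ denote exterior and interior multiplication by $du$. On the mode $\lambda$,
\begin{gather*}
d=e(\partial_u-\phi'H)+\delta_\phi,\qquad d^\sharp=-\iota(\partial_u+\phi'H)+\delta_\phi^t,\\
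\delta_\phi=e^\phi a_\lambda+\sum_\ell e^{(1-\ell)\phi}\delta_\ell,\qquad a_\lambda=\sum_jdx_j\wedge(i\lambda_j+A_j),
\end{gather*}
where transposition replaces $i\lambda$ by $-i\lambda$. As $a_\lambda a_\lambda^t+a_\lambda^ta_\lambda=Q(\lambda)$, squaring gives
\begin{equation}\label{lap}
\Delta=-\partial_u^2+e^{2\phi}Q(\lambda)+e^\phi P_1+P_0 .
\end{equation}
Here $P_0$ is independent of $\lambda$. The matrix $P_1$ is affine in $\lambda$ and has degree at most two in the exterior and interior multiplications. The coefficients of both are polynomials in $\phi'$, $\phi''$ and the $e^{(1-\ell)\phi}$.

We call the mode $\lambda=0$ with values in $V_0$ the \emph{constant sector}, and the sum of the other modes the \emph{oscillating sector}. On the latter $Q$ is invertible, so $a_\lambda$ is acyclic. Filtering by $W$, we see that $K\to\Omega(T;F)$ is a quasi-isomorphism. Since $Q(\lambda)=|\lambda|^2+O(|\lambda|)$, we can fix $\epsilon\in[0,\pi/4)$ such that
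\begin{equation}\label{eps}
e^{2i\epsilon}Q(\lambda)\text{ has no eigenvalue in }(-\infty,0]\text{ on the oscillating sector.}
\end{equation}
We take $\phi=u+i\epsilon$ for $u\ge u_0+1$, with $0\le\Imag\phi\le\epsilon$. Unless some $Q(\lambda)$ has a negative eigenvalue, we take $\epsilon=0$ and $\phi=u$. In the remaining case this is the usual complex scaling, which imposes a radiation condition. By Theorem \ref{T2} the torsion does not depend on the choice.

\section{The regularized trace and the regularized determinant}\label{secdet}

Fix an even smooth function $\phi_0\ge0$ which vanishes near $0$ and equals $|u|$ for $|u|\ge1$. For large $Y$ we cut $X$ at $u=\log Y$ into a compact part $X_Y$ and a cusp $C_Y$. Put $y_0=Ye^{i\epsilon}$. Let $\phi_Y$ be a function with $0\le\Imag\phi_Y\le\epsilon$ which agrees with $\phi$ outside a compact set, is constant near the cut, and equals $\log y_0+\phi_0(u-\log Y)$ on $C_Y$.

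The domain of $D$ consists of the $L^2$-forms which are locally in $H^1$, satisfy the boundary conditions, and have $\partial_u\omega\in L^2$ on the cusp. In the oscillating sector we also require $e^u\langle\lambda\rangle\omega\in L^2$, where $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. We denote the closure of $d$ by the same letter, and its cohomology by $H^*_{(2)}$. Let $\deg$ be the total degree and $\Str$ the supertrace on forms. For a large integer $k$ and $\frac{n+1}2<\Real s<k$ we put
\begin{equation}\label{mellin}
\Theta(s,z)=\frac{\Gamma(k)}{\Gamma(s)\Gamma(k-s)}\int_0^\infty w^{k-1-s}\Str_\reg\bigl(\deg\,(\Delta+z+w)^{-k}\bigr)dw .
\end{equation}
This is the regularized supertrace of $\deg\,(\Delta+z)^{-s}$. The regularization, defined in Proposition \ref{res}, only affects the constant sector.

\begin{lem}\label{osc}
Consider the oscillating sector of $C_Y$, with the function $\phi_Y$ and relative boundary conditions. For large $Y$, the operator $\Delta+z$ is invertible for all $z\ge0$. The function $\Theta(s,z)$ extends meromorphically to $\Real s>-\frac12$ and is regular at $s=0$. Moreover $\partial_s\Theta(0,0)=O(Y^{-1}\log Y)$.
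\end{lem}

\begin{proof}
Move the boundary to $u=0$ and extend $\Delta$ to $\R$ by the reflection $\mathcal R$. Forms satisfying the relative condition correspond to forms which are odd under $\mathcal R$. Put $t=Ye^{\phi_0(u)}$. By \eqref{eps}, the matrices $\langle\lambda\rangle^{-2}e^{2i\epsilon}Q(\lambda)$ lie in a compact set of matrices without eigenvalues in $(-\infty,0]$. Hence for $\eta\in\R$ and $w\ge0$,
\[
r=(\eta^2+e^{2\phi}Q(\lambda)+w)^{-1}=O\bigl((\eta^2+t^2\langle\lambda\rangle^2+w)^{-1}\bigr).
\]
By \eqref{lap}, on each unit interval $\Delta+w$ is elliptic with the large parameters $t\langle\lambda\rangle$ and $\sqrt w$, uniformly in the interval, in $\lambda$ and in $Y$. The same holds for $D\pm i\sqrt w$. We patch Seeley's local parametrices \cite{Se} by a partition of unity. The error has norm $O(1/Y)$, which proves invertibility.

Absorb $z$ into $P_0$. On the line, the trace of $\deg\,(\Delta+z+w)^{-k}$ in the mode $\lambda$ is then expanded in terms $(2\pi)^{-1}\iint\tr(\deg r_j)\,d\eta\,du$, $j\ge0$. Each $r_j$ is a finite sum of products of factors $r$ and of matrices polynomial in $\eta,t,t\lambda$, with coefficient functions of $u$ that are bounded uniformly in $Y$. It is homogeneous of degree $-2k-j$ in $(\eta,t,\sqrt w)$ and is $O((\eta^2+t^2\langle\lambda\rangle^2+w)^{-k-j/2})$. With sufficiently many terms, the remainder on each unit interval is bounded in trace norm by any given negative power of $t^2\langle\lambda\rangle^2+w$. Summed over the intervals and over $\lambda$, it is $O((Y^2+w)^{-M})$ with $M$ as large as we please.

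On the half-line we must insert $\frac12(1-\mathcal R)$. Up to a remainder of the same kind, the term containing $\mathcal R$ only depends on the operator near $u=0$. There it is $-\partial_u^2+\Delta_T$ with $\Delta_T=y_0^2Q+y_0P_1+P_0$. So this term contributes $-\frac14$ times the supertrace of $(2p+1)(\Delta_T+w)^{-k}$ on $\bigwedge\C^n\otimes V$. We expand it by the Neumann series in terms of degree $1-2k-j$ in $(Y,\sqrt w)$, $j\ge1$.

All terms with $j\le1$ vanish. Indeed, $r_0$ and $r_1$ have degree at most two in the exterior and interior multiplications, and so has $\deg$. The supertrace on $\bigwedge\C^{n+1}$ vanishes in degrees below $2n+2$, and $2n+2>4$. The boundary term with $j=1$ vanishes because $\sum_p(-1)^p(2p+1)\binom np=0$.

For $j\ge2$, substitute $\eta\to t\eta$ and $w\to t^2w$ in \eqref{mellin}. We obtain finitely many terms
\[
\frac{\Gamma(k)}{\Gamma(s)\Gamma(k-s)}\,Y^{1-j-2s}\int_\R e^{(1-j-2s)\phi_0}f(u)\,du\;\sum_\lambda\sigma(s,\lambda),
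\]
where $f$ is bounded uniformly in $Y$. For the boundary terms the integral is replaced by a bounded constant. The integral and $\sigma$ are holomorphic for $-\frac12<\Real s<k$. Moreover $\sigma$ is independent of $Y$ and, by Taylor expansion in $A_j/|\lambda|$, is a classical symbol in $\lambda$ of order $1-j-2s$. The sum over $\lambda$ is thus of Epstein type and extends meromorphically with at most simple poles. A pole at $s=0$ is cancelled by $1/\Gamma(s)$, and the derivative at $0$ is $O(Y^{1-j}\log Y)$. The remainder contributes a holomorphic function which is $O(Y^{-1})$ near $s=0$.
\end{proof}

Besides $X$ we need compact manifolds, the pieces $X_Y$ and $C_Y$, and disjoint unions of these. At a boundary all data are of product type and the conditions are absolute or relative. We allow $\phi$ to be changed on a compact set, subject to $|\Imag\phi|<\pi/2$. We also allow two isometric collars to be coupled by a term of order zero supported away from the boundary.

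\begin{prop}\label{res}
For these operators, $(\Delta+z)^{-1}$ exists for large $z>0$ and is meromorphic near $[0,\infty)$, with poles of finite rank. For large $k$ one has in each degree
\[
\Tr\bigl(1_{u\le R}(\Delta+z)^{-k}\bigr)=a(z)\phi(R)+\Tr_\reg(\Delta+z)^{-k}+o(1),\qquad R\to\infty,
\]
where $a(z)$ is the trace per unit length of $(-\partial_u^2+H^2+L+z)^{-k}$ on the line. This defines $\Tr_\reg$. For large $z$ the function $\Theta(s,z)$ is regular at $s=0$.
\end{prop}

\begin{proof}
In the constant sector of $C_Y$ one has $\Delta=-\partial_u^2+H^2+L+O(e^{-\gamma u})$ for some $\gamma>0$. By (A4), $S_z=\sqrt{H^2+L+z}$ is holomorphic near $[0,\infty)$ and has its spectrum in the right half-plane. The unperturbed Dirichlet and Neumann resolvents have the kernels
\[
(2S_z)^{-1}\bigl(e^{-S_z|u-u'|}\mp e^{-S_z(u+u')}\bigr).
\]
The perturbation changes their $k$-th powers by operators of trace norm $O(z^{-k-1/2})$. This gives all assertions for the constant sector, and Lemma \ref{osc} gives them for the oscillating sector.

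On a compact part the principal symbol avoids the negative axis, so Seeley's construction applies. A product boundary is treated by reflection. We patch these resolvents, and likewise their $k$-th powers. The errors are smoothing, have compactly supported range, and are $O(z^{-\infty})$ in trace norm. The analytic Fredholm theorem gives the first assertion. It also follows that $(\Delta+z)^{-k}$ differs from the translation invariant model in the constant sector, cut off to the cusp, by a meromorphic family of trace class operators. Finally, $\Theta$ differs from that of $C_Y$ by local terms over a compact set and by the transform of the errors. Both are regular at $s=0$.
\end{proof}

For large $z$ we put $Z(z)=\exp(-\partial_s\Theta(0,z))$. This is $\prod_q\det(\Delta_q+z)^{(-1)^qq}$. Since
\[
\partial_z^k\log Z=(-1)^{k-1}(k-1)!\,\Str_\reg\bigl(\deg\,(\Delta+z)^{-k}\bigr),
\]
it extends meromorphically to a neighbourhood of $[0,\infty)$. Let $\Pi$ be the Riesz projection of $\Delta$ for a small disc around $0$. Then
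\[
Z_\Pi(z)=Z(z)\prod_q\det\bigl((\Delta_q+z)|\Ran\Pi\bigr)^{(-1)^{q+1}q}
\]
is holomorphic and non-zero at $0$. The projection commutes with $d$ and $d^\sharp$ and is $B$-symmetric, so $B$ is non-degenerate on $\Ran\Pi$. The homotopy $d^\sharp\Delta^{-1}(1-\Pi)$ shows that $\Ran\Pi$ computes $H^*_{(2)}$. We define the \emph{analytic torsion} as the form
\[
\tA=Z_\Pi(0)\cdot B_{\Ran\Pi}\qquad\text{on }\det H^*_{(2)}.
\]
By \eqref{finite} it does not depend on the disc. On a closed manifold it is the torsion of \cite{BH,SZ}. For the positive operators of \cite{MP}, formula \eqref{mellin} is the Mellin transform of the regularized heat trace used there. If $D$ depends smoothly or holomorphically on a parameter, and only changes on a compact set, then so do the parametrices, $\Pi$ and $Z_\Pi(0)$.

\section{The gluing formula}\label{secglue}

\begin{lem}\label{var}
Let $D_t=d_t+d_t^\sharp$ be a smooth family of the above operators, with fixed $B$ and fixed domain. Let $d_t=g_t^{-1}dg_t$ for a fixed complex $d$, where the $g_t$ are invertible degree preserving matrix functions, independent of $t$ outside a compact set. Assume that near the boundary $\beta=g_t^{-1}\dot g_t$ is a constant scalar or, for coupled collars, a constant matrix acting on the two sheets. Then the $g_t$ identify the forms $\tA_t$ with each other. The same holds in the constant sector of a half-line, without a product assumption, if $\beta$ vanishes at the end point.
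\end{lem}

\begin{proof}
We drop the index $t$ and put $R=(\Delta+z)^{-1}$. The operator $\beta$ preserves the domain of $d$, and $\dot d=d\beta-\beta d$. Both $\beta$ and $\dot d$ have compact support, so the following traces are ordinary traces. Using cyclicity, $[\deg,d]=d$ and $[\deg,d^\sharp]=-d^\sharp$, we find
\begin{align*}
\partial_t\Str_\reg(\deg R^k)&=-k\Str(\dot d\,d^\sharp R^{k+1})+k\Str(\dot d^\sharp d\,R^{k+1})\\
&=-2k\Str(\dot d\,d^\sharp R^{k+1})=2k\Str(\beta\Delta R^{k+1}).
\end{align*}
The second equality follows by transposition. The same computation holds on $\Ran\Pi$. With $\zeta(s)=\Str(\beta(1-\Pi)(\Delta+z)^{-s})$ we get
\[
\partial_t\log Z_\Pi(z)=-2\zeta(0)+2z\,h(z),\qquad h(z)=\partial_s\bigl(s\zeta(s+1)\bigr)\big|_{s=0}.
\]
The $k$-th derivative of $h$ is a multiple of $\Str(\beta(1-\Pi)R^{k+1})$, so $h$ continues holomorphically to $z=0$.

The value of $\Str(\beta(\Delta+z)^{-s})$ at $s=0$ is local \cite{Se,Gi}. Its interior part vanishes because the dimension is odd. By reflection, its boundary part is a multiple of the value of $\Str(\Delta_T+z)^{-s}$, and this is zero because $T$ has Euler characteristic zero. On the half-line the boundary part is linear in $\beta(0)$. Thus $\zeta(0)=-\Str(\beta\Pi)$, and $\partial_t\log Z_\Pi(0)=2\Str(\beta\Pi)$.

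The chain maps $\Pi_tg_t^{-1}g_{t_0}\colon\Ran\Pi_{t_0}\to\Ran\Pi_t$ induce the given identification on cohomology. Their derivative at $t_0$ is $\dot\Pi\Pi-\Pi\beta\Pi$, and the range of $\dot\Pi\Pi$ is $B$-orthogonal to $\Ran\Pi$. Hence the logarithmic derivative of $B_{\Ran\Pi}$ is $-2\Str(\beta\Pi)$. The two variations cancel.
\end{proof}

Taking $g_t=e^{-\phi_tH}$, we see that $\tA(X)$ does not change if $\phi$ is replaced by $\phi_Y$.

\begin{prop}\label{glue}
Let $M$ be either $X$ or a closed manifold of odd dimension. Let $M=M_1\cup M_2$, where $M_1$ is compact and the two pieces meet in a union of tori near which all data are of product type. Then the long exact cohomology sequence identifies $\tA(M)$ with $\tA(M_1)\otimes\tA(M_2,\rel)$, where $M_1$ carries absolute boundary conditions.
\end{prop}

\begin{proof}
For $0\le t\le\pi/4$ let $\Omega_t$ be the complex of pairs $(\omega_1,\omega_2)$ of forms on $M_1$ and $M_2$, in the maximal domain of $d$, whose pull-backs to the cut satisfy $\omega_2=\tan t\cdot\omega_1$. So $\Omega_{\pi/4}$ is the complex of $M$, and $\Omega_0$ is the direct sum. The exact sequences
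\[
0\to\Omega(M_2,\rel)\to\Omega_t\to\Omega(M_1)\to0
\]
identify all the lines $\det H^*(\Omega_t)$ with one fixed line.

Fold the two collars onto each other, so that forms there have values in $\C^2\otimes F$. Let $v$ be the distance from the cut. Let $G_t$ be the rotation of $\C^2$ by the angle $t\varrho(v)$, where $\varrho=1$ near $v=0$ and $\varrho$ is supported in the collar. Then $G_t$ preserves $B$ and maps $\Omega_0$ onto $\Omega_t$. The differentials $d_t=G_t^{-1}dG_t$ give a smooth family $D_t$ with fixed domain and coupled collars.

For $t>0$, multiplication of $\omega_1$ by $\tan t$ is an isomorphism $I_t\colon\Omega_t\to\Omega_{\pi/4}$. It acts trivially on the fixed line, because $M_1$ has Euler characteristic zero. By Lemma \ref{var} with $g_t=I_tG_t$, the form $\tA_t$ on this line is constant for $t>0$.

It remains to prove continuity at $t=0$. Choose spaces $\mathcal H_1\subset\Omega(M_1)$ and $\mathcal H_2\subset\Omega(M_2,\rel)$ of closed forms which map isomorphically onto the cohomology. For $\omega\in\mathcal H_1$ choose, linearly, a form $\widehat\omega$ on $M_2$ with the same pull-back to the cut. Then $d\widehat\omega$ is a closed relative form. After subtracting a relative form from $\widehat\omega$, we may assume that $d\widehat\omega\in\mathcal H_2$. The pairs
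\[
(\omega,\ \tan t\cdot\widehat\omega+\omega'),\qquad\omega\in\mathcal H_1,\ \omega'\in\mathcal H_2,
\]
form a subcomplex of $\Omega_t$ whose determinant is the fixed line. By the five lemma its inclusion is a quasi-isomorphism. Composing with $\Pi_tG_t^{-1}$ gives a continuous family of quasi-isomorphisms between finite-dimensional complexes. The induced maps of determinant lines are continuous, being the torsions of the mapping cones. Since $Z_{\Pi_t}(0)$ is continuous too, so is $\tA_t$.
\end{proof}

For real $\phi$ the next proposition is close to the main result of \cite{Su}. We deduce it from the closed case.

\begin{prop}\label{cpt}
With the function $\phi_Y$ and absolute boundary conditions, $\tA(X_Y)=\tR(\overline X)$.
\end{prop}

\begin{proof}
Replace $\phi_Y$ by $\Real\phi_Y+w\Imag\phi_Y$, where $|\Imag w|<2$. The torsion is holomorphic in $w$, and we need its value at $w=i$. So it suffices to treat real functions $\phi$. Multiplying $b$ by a function which is locally constant near the boundary, we may by (A1) and Lemma \ref{var} assume that $\det b$ is parallel.

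Let $\sigma$ be the translation of $T$ by a point of order two. Put $T'=T/\sigma$, and let $o$ be the sign local system of the covering $T\to T'$. The interval bundle
\[
\Sigma=(T\times[-l,l])/(\sigma,-1)
\]
has boundary $T$. The metric, $\nabla$ and $b$ are translation invariant on $T$, so they extend as products over $\Sigma$, with $\det b$ parallel. Apply Theorem \ref{SZ} and Proposition \ref{glue} to the closed manifold $X_Y\cup\Sigma$. By the multiplicativity of $\tR$, it suffices to show that $\tA(\Sigma,\rel)=\tR(\Sigma,\partial\Sigma)$.

The relative complex of $[-l,l]$ is the sum of $\C\,du$ and of two-term complexes of definite parity, with eigenvalues $\mu>0$. The part of $\Omega(\Sigma,\rel)$ which belongs to such a two-term complex contributes $-\Str(\Delta_T+\mu+z)^{-s}$ to $\Theta$. Here the supertrace is taken over the $\sigma$-even or the $\sigma$-odd forms on $T$. It vanishes, since $T'$ has Euler characteristic zero. For small $l$, the Laplacian is also invertible on these parts. So they contribute the factor one.

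What remains is $du\wedge\Omega(T';F\otimes o)$. Correspondingly, the cellular cochains of $(\Sigma,\partial\Sigma)$ are those of $(T';F\otimes o)$, shifted by one. The constant factors in this comparison enter with the Euler characteristic as exponent. The claim is therefore Theorem \ref{SZ} for $T'$.
\end{proof}

\section{The determinant formula for the cusp}\label{seccusp}

We move the boundary of $C_Y$ to $u=0$. In the original frame, the constant sector is the complex of $K$-valued forms on $[0,\infty)$ with differential $du\wedge\partial_u+\delta$. Let $\psi(u)$ be zero near $0$ and one for $u\ge1$. Then
\[
\mathcal K=\psi K^-\oplus\psi'du\wedge K
\]
is a subcomplex of $L^2$-forms satisfying the relative condition, and $\det\mathcal K=(\det K^+)^{-1}$. If $\tilde k\in K$ lifts a cocycle $k\in K^+$, then $k\mapsto d(\psi\tilde k)$ gives an isomorphism $H^q(K^+)\cong H^{q+1}(\mathcal K)$. We first treat the model in which $\delta$ is replaced by $\delta_1$.

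\begin{prop}\label{model}
Consider the half-line with differential $du\wedge\partial_u+\delta_1$, with $\phi=u$ and relative boundary conditions. Then the inclusion of $\mathcal K$ is a quasi-isomorphism, and $\tA=c(F,b)\,b_K^{-1}$.
\end{prop}

\begin{proof}
Here $\Delta=-\partial_u^2+H^2+L$. The tangential part satisfies the Dirichlet condition, and the normal part $du\wedge f$ satisfies $f'+Hf=0$. On the diagonal, the resolvent kernel is $(2S_z)^{-1}(1+Je^{-2S_zu})$, with $J=-1$ and $J=(S_z+H)(S_z-H)^{-1}$ respectively. So the regularized trace of the resolvent is $\tr(JS_z^{-2})/4$. We integrate in $z$, using that the expansion of a logarithmic zeta determinant as $z\to\infty$ has no constant term. The two logarithmic determinants are
\[
-\tfrac12\tr\log S_z\qquad\text{and}\qquad\tr\log(S_z-H)-\tfrac12\tr\log S_z .
\]
Consequently
\begin{equation}\label{Zmodel}
\log Z(z)=\tfrac12\str\log S_z-\str\bigl((p+1)\log(S_z-H)\bigr).
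\end{equation}

The whole problem splits over the eigenspaces $K_h$ of $H$. For $h<0$ the Laplacian is invertible and the corresponding part of $\mathcal K$ is the cone of an identity map. For $h\ge0$ we write $S_z-h=(L+z)(S_z+h)^{-1}$. The factor $L+z$ contributes to $Z$ precisely the graded determinant of the shifted finite complex $K_h[-1]$.

For $h=0$, the operator $L$ is invertible by (A4), and both complexes are acyclic. For $h>0$, the generalized kernel of $\Delta$ consists of the forms $du\wedge e^{-hu}k$, where $k$ lies in the generalized kernel of $L$ on $K_h$. Integration over $[0,\infty)$ in the original frame is a chain map to $K_h[-1]$. It is left inverse to $k\mapsto\psi'du\wedge k$, and it sends the above form to $k'=k/2h$. This proves the first assertion. The $B$-square of that form is $b_K(k,k)/2h=2h\,b_K(k',k')$. By \eqref{finite} and \eqref{Zmodel} we conclude that
\[
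\log\frac{\tA}{b_K^{-1}}=\tfrac12\str\log S+\str\bigl((p+1)\sgn(H)\log(S+|H|)\bigr)-\str_{H>0}\log(2H).
\]
The differential $\delta_1$ is acyclic on every generalized eigenspace of $L$ with non-zero eigenvalue, and it commutes with $H$. So in supertraces which do not contain $p$ we may omit $\ker H$ and replace $S$ by $|H|$. This gives \eqref{const}.
\end{proof}

\begin{prop}\label{cusp}
For large $Y$ the inclusion $\mathcal K\to\Omega(C_Y,\rel)$ is a quasi-isomorphism, and $\tA(C_Y,\rel)/b_K^{-1}\to c(F,b)$ as $Y\to\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{osc}, the oscillating sector is acyclic and its torsion tends to one.

In the constant sector we apply the automorphism $y_0^H$ of $K$. It replaces $\phi_Y$ by $\phi_0$ and $\delta$ by $\delta^Y=\sum_\ell y_0^{1-\ell}\delta_\ell$. Since $n\ge2$, we have $\str H=0$. So $y_0^H$ multiplies bilinear forms on $(\det K^+)^{-1}$ by $y_0^{-\str|H|}$.

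We must also regularize the trace with respect to $\phi_0$ instead of $\phi_Y=\phi_0+\log y_0$. The logarithmic determinant of $-\partial_u^2+S_z^2$ per unit length is $\tr S_z$, so the density of $\log Z$ is $-\str S_z$. Hence the original $Z(z)$ is $y_0^{\str S_z}$ times the new one. As $\str S=\str|H|$, the two powers of $y_0$ cancel at $z=0$.

We are left with the half-line with data $(\delta^Y,\phi_0)$. Its Laplacian differs from that of $(\delta_1,\phi_0)$ by a potential which is $O(Y^{-\gamma}e^{-\gamma u})$ for some $\gamma>0$. In each degree the quotient of the two determinants is the Fredholm determinant of the identity plus this potential times the resolvent. Indeed, both have the same logarithmic derivative and tend to one as $z\to\infty$. So $Z(z)$ converges on a small circle around $0$ as $Y\to\infty$, and therefore $\Pi$ and $Z_\Pi(0)$ converge. The chain maps $\Pi\colon\mathcal K\to\Ran\Pi$ converge as well. By Proposition \ref{model} their limit is a quasi-isomorphism. Hence they are quasi-isomorphisms for large $Y$, and the torsion converges to that of $(\delta_1,\phi_0)$.

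Finally we deform $\phi_0$ linearly to $u$. The generator $\beta$ is a multiple of $(u-\phi_0)H$, which has compact support and vanishes at $0$. The result follows from Lemma \ref{var} and Proposition \ref{model}.
\end{proof}

\section{Proof of the main results}\label{secproof}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider the long exact sequence of the cut at height $Y$. We have $H^*(X_Y;F)=H^*(X;F)$, and $H^{q+1}_{(2)}(C_Y,\rel)\cong H^q(K^+)$ by Proposition \ref{cusp}. A class in $H^q(X;F)$ is represented by a form which equals some $k\in K$ on the cusp. Its image under the connecting map is $-[\psi'du\wedge k]$. Thus, up to sign, the maps in the sequence are the natural map, the restriction to the cusp followed by $K\to K^+$, and $k\mapsto[d(\psi\tilde k)]$. None of them depends on $Y$. By Lemma \ref{var} and Propositions \ref{glue} and \ref{cpt},
\[
\tA(X)=\tR(\overline X)\otimes\tA(C_Y,\rel)
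\]
for all large $Y$. Now let $Y\to\infty$ and apply Proposition \ref{cusp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $F=E\oplus E'$. Let $b$ vanish on each summand and pair the two by means of the duality on $E_\chi$ and the admissible Hermitian metric on $E_{\rho(m)}$. Then $\det b$ is parallel. The Laplacian of $F$ is the sum of the operator $\Delta_p$ of the introduction and its transpose. The precise definition of $T_X(\chi,m)$ is
\[
T_X(\chi,m)^2=\tA(X)(1,1)^{-1},
\]
where $1$ is the canonical element of the determinant of the zero space.

We check Definition \ref{adm}. Write the cusp monodromy as $(\pm1)^{2m}\chi(\gamma)=\exp(a_1A_1+a_2A_2)$, where $a=a_1+ia_2$ and the $A_j$ commute. By $(*)$ we can take $A_j=0$ on the generalized eigenspace of the trivial character. This eigenspace defines $V_0$. Let $v_j$, $-m\le j\le m$, be an orthonormal weight basis of $\rho(m)$, and let $N$ be the image of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. We index the basis so that
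\[
Nv_j\in\C v_{j-1},\qquad|Nv_j|^2=(m+j)(m-j+1).
\]
Let $\mathrm z=x_1+ix_2$. In the frame $\exp(x_1A_1+x_2A_2+\mathrm zN)$ of $E$, and the corresponding frame of $E'$, condition (A2) holds. On $E$ one has $Wv_j=jv_j$ and $\delta=\delta_1=d\mathrm z\wedge N$, and on $F$ one has $A_j^t=-A_j$.

The eigenvalues of $Q(\lambda)$ are thus the numbers $-\xi\cdot\xi$, where the complex covector $\xi$ is $i\lambda$ plus a joint eigenvalue of the $A_j$. The corresponding peripheral character of $E$ or $E'$ is $e^{\xi(a)}$. Now $\xi\cdot\xi=0$ if and only if $\xi$ is a multiple of $d\mathrm z$ or $d\bar{\mathrm z}$. So $(*)$ gives (A3).

The complex $K$ consists of $\nu$ copies of $\bigwedge\C^2\otimes V_{\rho(m)}$ and $\nu$ copies of its conjugate. In each copy of the former, $\ker L$ is spanned by
\[
v_{-m},\qquad d\bar{\mathrm z}\otimes v_{-m},\qquad d\mathrm z\otimes v_m,\qquad d\mathrm z\wedge d\bar{\mathrm z}\otimes v_m,
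\]
on which $H=-m-1,\,-m,\,m,\,m+1$. The complement is the sum, over $-m<j\le m$, of the two-term complexes
\[
v_j\to d\mathrm z\otimes v_{j-1}\quad(H=j-1),\qquad
d\bar{\mathrm z}\otimes v_j\to d\mathrm z\wedge d\bar{\mathrm z}\otimes v_{j-1}\quad(H=j).
\]
On both, $L=2(m+j)(m-j+1)$. So $S=\mu_j$ on the first and $S=\mu_{j-1}$ on the second. Since $\nu>0$ implies $m>0$, this proves (A4).

The cohomology of $K^+$ is represented by the copies of the last two vectors of $\ker L$ and by their conjugates. By Theorem \ref{T2} it is isomorphic to $H^*(X;E)\oplus H^*(X;E')$. The two summands are in duality under $b_K$, and this defines the dual bases of the theorem. In such bases the form on $\det H^*(K^+)$ defined by $b_K|\ker L$ has the value one, since the dimensions in degrees 1 and 2 agree.

It remains to compute the constant. By \eqref{const}, the four vectors of $\ker L$ contribute $(2m+2)^2$. A two-term complex in degrees $p,p+1$ with $H=h<0$ contributes $(S-h)^{(-1)^p}$. For $h\ge0$ it contributes $(S+h)^{(-1)^{p+1}}$, and by \eqref{finite} a further factor $L^{(-1)^p}$ arises on passing from $K^+$ to its cohomology. The product is again $(S-h)^{(-1)^p}$. So each of the $2\nu$ copies contributes
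\[
(2m+2)^2\prod_{j=-m+1}^m\frac{\mu_j-j+1}{\mu_{j-1}-j}=\mathfrak c(m)^{-2}.
\]
Theorem \ref{T2} now reads $T_X(\chi,m)^{-2}=\mathfrak c(m)^{-4\nu}(\tau(E)\tau(E'))^{-2}$.
\end{proof}

\begin{bmrk}\label{sharp}
Suppose that $m=0$ and $(*)$ fails. Then there are a mode $\lambda$ and a joint eigenvector $v$ of the $A_j$ with $\xi\cdot\xi=0$. Let $\omega=\xi$ if $\xi\ne0$, and let $\omega$ be any non-zero constant covector otherwise. Both $\delta_\phi$ and $\delta_\phi^t$ annihilate $e^{i\lambda\cdot x}\omega\otimes v$, and so does $H$. On the forms $f(u)e^{i\lambda\cdot x}\omega\otimes v$ the Laplacian is therefore $-\partial_u^2$. Hence it is not Fredholm.
\end{bmrk}

\begin{prop}\label{every}
Let $E$ be any flat bundle on a manifold $X$ as in section \ref{sechyp}. Assume that no non-trivial joint eigenvalue of its cusp monodromy has the form $e^{\xi(\cdot)}$ with $\xi\cdot\xi=0$. Then $E\oplus E^\vee$ has an admissible form. The assumption holds for a dense set of flat metrics on $T$.
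\end{prop}

\begin{proof}
Choose commuting logarithms of the monodromy, nilpotent on the generalized eigenspace of the trivial character. Let $A_j$ and $N_j$ be their semisimple and nilpotent parts. In each joint eigenspace of the $A_j$ choose a basis $v_1,\dots,v_r$ in which the $N_j$ are strictly upper triangular. Put $Wv_i=w_iv_i$ with $w_i\in\R\setminus\Z$ and $w_{i+1}-w_i>1$, and put $Jv_i=v_{r+1-i}$.

On the cusp we pair $v\in E$ with $v'\in E^\vee$ by $v'(Je^{2uW}v)$, and we define $W$ on $E^\vee$ by transposition. We extend this form to $X$ by joining $Je^{2u_0W}$ to the identity along $u$. Then (A1) holds. Because $J$ reverses the bases, the nilpotent parts lower $W$ by more than one on both summands. Moreover $A_j^t=-A_j$, $L=0$ and $H$ is invertible. This gives (A2)--(A4). The last assertion follows from Baire's theorem, since only countably many non-zero covectors $\xi$ occur.
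\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The idea of recovering $\tau_X$ from a twist by characters is taken from the theory of twisted Alexander polynomials, see \cite{BDHP}. Let $T_i$ be the boundary tori, and let $w_i\neq0$ be a vector fixed by $\pi_1T_i$. By \cite[section 4]{MFP}, the classes $\theta_i\otimes w_i$ and $T_i\otimes w_i$ form the basis of $H_*(X;\rho(m))$ which defines $\tau_X$, and the quotient in the corollary does not depend on the $\theta_i$. We choose $\theta_i=\alpha\cap[T_i]$.

The derivative at $s=0$ of the boundary operator of $\chi_{m,s}$ induces on homology the cap product with $\pm\sqrt{-1}\,\alpha$. By naturality it maps $T_i\otimes w_i$ to $\pm\sqrt{-1}\,\theta_i\otimes w_i$, so it is an isomorphism from $H_2$ to $H_1$. Hence $\chi_{m,s}$ is acyclic for small $s\ne0$. Expanding the determinants which define its torsion, we get
\[
\tau(\chi_{m,s})=\pm\bigl(\sqrt{-1}\,s\bigr)^{-\kappa(X)}\tau_X(\rho(m);\{\theta_i\})\,(1+O(s)).
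\]
The peripheral characters are unitary and non-trivial, so $(*)$ holds with $\nu=0$. Since $\chi_{m,s}^\vee\cong\chi_{m,-s}$, the corollary follows from Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take the lift of the holonomy used in \cite{DFJ}. Let the meridian and the longitude correspond to $1$ and $\omega$ in $\Lambda$. The peripheral character takes the values $\pm t^{\pm1}$ and $\pm1$ on them. So $(*)$ holds with $\nu=0$ unless $\pm t$ lies in $\exp(\pi i\Z/\omega)\cup\exp(\pi i\Z/\bar\omega)$, and this set is discrete in $\C^*$. If moreover $\mathcal T(t)\ne0$, then $E$ and $E'$ are acyclic. By the definition and the symmetry of $\mathcal T$ \cite{DFJ}, we have $\tau(E)\tau(E')=\pm(\mathcal T(t)\mathcal T(t^{-1}))^{-1}=\pm\mathcal T(t)^{-2}$. Now apply Theorem \ref{T1}.
\end{proof}

\end{document}
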